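# Small Dirac–Maxwell solitary waves: a short proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech and Stuart proved that the Dirac–Maxwell system has a smooth branch of small solitary waves whose nonrelativistic limit is the Choquard ground state. We give a short proof of their full theorem. Three coordinate reflections define a space on which the ordinary implicit function theorem applies. A half-space comparison and a Volterra equation show that the linearization is injective on this space. The proof uses no auxiliary multipliers, weighted Sobolev spaces or spherical harmonics, and it does not assume nondegeneracy of the ground state.

## 1. Introduction

Fix $m>0$ and $q\in\mathbb R\setminus\{0\}$. Let

$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
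\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
$$

A solitary wave $(\phi(x)e^{-i\omega t},A^0(x),\mathbf A(x))$ of the Dirac–Maxwell system on $\mathbb R^3$ satisfies

$$
\begin{gathered}
\omega\phi=\alpha\cdot(-i\nabla-q\mathbf A)\phi+m\beta\phi+qA^0\phi,\\
-\Delta A^0=q|\phi|^2,\qquad -\Delta\mathbf A=q\,\phi^*\alpha\phi .
\end{gathered}\tag{1}
$$

We write $N(y)=1/(4\pi|y|)$ and $G(y)=e^{-|y|}N(y)$ for the kernels of $(-\Delta)^{-1}$ and $(1-\Delta)^{-1}$. The space $\dot H^1$ consists of the $L^6$ functions with gradient in $L^2$.

**Theorem** (Comech–Stuart [5, Theorem 1.1]). *Let $\mathbf n\in\mathbb C^2$ be a unit vector. There is $\omega_*\in(-m,0)$ such that, for $\omega\in(-m,\omega_*)$, system (1) has a solution with $\operatorname{div}\mathbf A=0$ and*

$$
\phi(x,\omega)=\begin{pmatrix}\epsilon^3\Phi_1(\epsilon x,\epsilon)\\ \epsilon^2\Phi_2(\epsilon x,\epsilon)\end{pmatrix},
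\qquad \epsilon=\sqrt{m^2-\omega^2}.
$$

*These solutions have the following properties.*

**(a)** *The maps $\epsilon\mapsto\Phi_j\in H^2(\mathbb R^3;\mathbb C^2)$ and $\epsilon\mapsto (A^0,\mathbf A)\in\dot H^1\cap L^\infty$ are real analytic, hence $C^\infty$, on $(0,\epsilon_*)$, where $\epsilon_*=\sqrt{m^2-\omega_*^2}$.*

**(b)** *As $\epsilon\to0$, we have $\|\Phi_1-\hat\Phi_1\|_{H^2}+\|\Phi_2-\hat\Phi_2\|_{H^2}=O(\epsilon^2)$, where*

$$
\hat\Phi_2=\varphi_0\,\mathbf n,\qquad \hat\Phi_1=\frac{i}{2m}\,\sigma\cdot\nabla\hat\Phi_2 .
$$

*Here $\varphi_0$ is a strictly positive, radial, strictly decreasing Schwartz solution of the Choquard equation*

$$
-\frac1{2m}\varphi_0=-\frac1{2m}\Delta\varphi_0-q^2(N*\varphi_0^2)\varphi_0 .
$$

**(c)** *For each $\omega$ and each $\theta\in(0,1)$, we have $|\phi(x)|\le Ce^{-\theta\epsilon|x|}$. As $|x|\to\infty$,*

$$
A^0(x)=q\,\frac{\|\phi\|_{L^2}^2}{4\pi|x|}+O(|x|^{-2}),\qquad \mathbf A(x)=O(|x|^{-2}).
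$$

### Previous work

Solutions of (1) were found numerically by Wakano [16] and Lisi [11]. Variational existence proofs are due to Esteban, Georgiev and Séré [7] for $\omega\in(-m,0)$, to Abenda [1] for $\omega\in(-m,m)$, and to Nolasco [13] for normalized solutions.

The smooth branch and its asymptotics are due to Comech and Stuart [5]. They perturb from the nonrelativistic limit, as Ounaies [14] and Rota Nodari [15] did for other Dirac models. Their linearization has a six-dimensional kernel, which they identify using Lenzmann's nondegeneracy theorem [9]. They then add six cut-off symmetry generators with unknown multipliers and solve the enlarged system in exponentially weighted spaces. Finally, they remove the multipliers using Noether identities and the asymptotics of a $6\times6$ matrix. I know of no other proof of the theorem.

Chen, Guo and Zeng [3] recently obtained uniqueness and convergent nonrelativistic expansions for the Dirac–Coulomb system, also using [9]. That system has no magnetic field and preserves the radial spinor ansatz, whereas (1) does not.

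Nondegeneracy of the Choquard ground state was also proved by Wei and Winter [17], and was recently extended to other exponents in [8, 18]. The proofs in [8, 9, 18] treat nonradial functions by expansion in spherical harmonics.

### What is new

The contribution is the proof, which makes three simplifications.

1. **There is no kernel to manage.** Three reflections remove all six zero modes, and with them the multipliers, the cut-off generators and the matrix asymptotics. Comech and Stuart remark that one could work in Wakano's axially symmetric class, but do not carry this out. With reflections, invariance of the magnetic term is a count of signs (Lemma 4).

2. **The required nondegeneracy is proved directly.** One half-space inequality shows that all four real components of an even zero mode are radial (Proposition 3). The remaining radial step follows Lenzmann's use of scaling and a Volterra equation, with an orthogonality relation in place of his growth estimate.

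3. **The construction takes place in unweighted $H^2$.** Decay follows afterwards from a convolution inequality.

Two classical ideas enter the second point. Positivity of reflected kernels is familiar from the integral method of moving planes [4, 12]. Comparison on a half-domain is a standard way to prove symmetry for local linearized equations [6].

Apart from textbook analysis, we use only Lieb's existence theorem for the Choquard equation, whose short proof we recall.

## 2. Preliminaries

All Banach spaces are regarded as real. Let $C_0$ be the space of continuous functions vanishing at infinity, and set

$$
Z=\{a\in\dot H^1:\ a,\nabla a\in C_0\},\qquad \|a\|_Z=\|a\|_{W^{1,\infty}}+\|\nabla a\|_{L^2}.
$$

**Lemma 1.** *The bilinear maps*

$$
H^2\times H^2\ni(f,g)\mapsto N*(fg)\in Z,\qquad Z\times H^2\ni(a,g)\mapsto ag\in H^1
$$

*are bounded. Each is compact in $g$ when its first argument is fixed.*

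*Proof.* We have $N,\nabla N\in L^1+L^\infty$. By Sobolev's inequality and duality, convolution with $N$ is bounded from $L^{6/5}$ to $\dot H^1$. Hence $\|N*\rho\|_Z\le C\|\rho\|_{L^1\cap L^\infty}$ for $\rho\in C_c^\infty$, and by density for $\rho\in L^1\cap C_0$. Since $H^2\subset L^2\cap C_0$, the first map is bounded. The second is bounded by the product rule.

If $f$ or $a$ has compact support, compactness follows from the Rellich–Kondrachov theorem. In general, approximate $f$ in $H^2$, or $a$ in $W^{1,\infty}$, by compactly supported functions. The corresponding operators converge in norm. ∎

The next lemma is a standard truncated-weight argument; compare [2].

**Lemma 2.** *Let $\theta>0$, let $\Gamma\ge0$ with $e^{\theta|y|}\Gamma\in L^1$, and let $0\le a\in C_0$. If $f$ is bounded and $|f|\le\Gamma*(a|f|)$, then $e^{\theta|y|}f$ is bounded.*

*Proof.* Put $b=\|e^{\theta|y|}\Gamma\|_{L^1}$ and choose $R$ so that $ba\le\frac12$ for $|y|>R$. The bounded weights $w_n=\min(e^{\theta|y|},n)$ satisfy $w_n(y)\le e^{\theta|y-z|}w_n(z)$. Therefore

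$$
\|w_nf\|_\infty\le b\|aw_nf\|_\infty\le\tfrac12\|w_nf\|_\infty+be^{\theta R}\|af\|_\infty .
$$

Absorb the first term on the right and let $n\to\infty$. ∎

### The ground state

By Lieb [10], there is a nonzero, nonnegative, radial, nonincreasing $Q\in H^1$ with

$$
(1-\Delta)Q=UQ,\qquad U:=N*Q^2. \tag{2}
$$

To obtain it, maximize $J(f)=\int(N*f^2)f^2$ over the unit ball of $H^1$. By the Riesz and Pólya–Szegő inequalities, a maximizing sequence can be taken nonnegative, radial and nonincreasing. The functional $J$ is continuous on $L^{12/5}$, and radial $H^1$ embeds compactly in $L^{12/5}$. So a weak limit $f$ is a maximizer. It satisfies $(N*f^2)f=J(f)(1-\Delta)f$, and we take $Q=J(f)^{-1/2}f$.

Suppose $Q\in H^s$ for an integer $s\ge1$. Then the derivatives of $Q^2$ of order at most $s-1$ lie in $L^1\cap L^2$. Since $N\in L^2+L^\infty$, we get $U\in W^{s-1,\infty}$, and (2) gives $Q\in H^{s+1}$. Thus $Q$ and $U$ are smooth with bounded derivatives, and $U\in Z$ by Lemma 1.

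The identity $Q=G*(UQ)$ shows that $Q>0$ and, by Lemma 2, that $Q$ decays exponentially. So do all its derivatives, by induction from $\nabla\partial^\gamma Q=\nabla G*\partial^\gamma(UQ)$. Hence $Q$ is a Schwartz function.

## 3. Even solutions of the linearized Choquard equation

Put $L=1-\Delta-U$, so that $LQ=0$, and write $r=|y|$.

**Proposition 3.** *We have $Q'(r)<0$ for $r>0$. Moreover, let $t\in\{0,2\}$, and let $f\in H^2(\mathbb R^3;\mathbb R)$ satisfy*

$$
Lf=t\,Q\,N*(Qf),\qquad f(-y)=f(y). \tag{3}
$$

*Then $f$ is radial. If $t=2$, then $f=0$.*

*Proof.* **Step 1: a positive solution on each half-space.** Fix a unit vector $e$. Let $\Pi=\{y:y\cdot e>0\}$, and let $y'=y-2(y\cdot e)e$ be the reflection in $\partial\Pi$. On functions odd under this reflection, convolution with $G$ or $N$ acts as the integral operator on $\Pi$ with kernel

$$
G_e(y,z)=G(y-z)-G(y-z'),\qquad N_e(y,z)=N(y-z)-N(y-z').
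$$

These kernels are symmetric. They are strictly positive because $|y-z|<|y-z'|$ for $y,z\in\Pi$. For functions $g$ on $\Pi$, define

$$
Bg=Ug+2Q\,N_e(Qg).
$$

The function $p=-\partial_eQ$ is odd under the reflection, nonnegative on $\Pi$, and not identically zero. Differentiating (2) gives, on $\Pi$,

$$
Bp=(1-\Delta)p\in L^2,\qquad p=G_eBp. \tag{4}
$$

Hence $p>0$ and $Bp>0$ on $\Pi$. In particular, $Q'(r)<0$ for $r>0$.

**Step 2: $f$ is radial.** The continuous function $g(y)=f(y)-f(y')$ is odd under the reflection and solves the same linear equation as $f$. Thus

$$
g=G_e(Ug)+t\,G_e\big(Q\,N_e(Qg)\big)\quad\text{on }\Pi .
$$

The map $y\mapsto-y'$ preserves $\Pi$, and $g(-y')=-g(y)$ because $f$ is even. So if $g\not\equiv0$, it takes both signs in $\Pi$. Then $|G_e(Ug)|<G_e(U|g|)$, and therefore

$$
|g|<G_eB|g|\quad\text{everywhere on }\Pi .
$$

Multiply by $Bp$ and integrate. By symmetry of the kernels, Tonelli's theorem and (4),

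$$
\int_\Pi|g|\,Bp<\int_\Pi(G_eB|g|)\,Bp=\int_\Pi|g|\,BG_eBp=\int_\Pi|g|\,Bp<\infty .
$$

This is impossible, so $g=0$. Thus $f$ is invariant under every reflection fixing the origin, and is therefore radial.

**Step 3: if $t=2$, then $f=0$.** Put $k=2N*(Qf)$, which tends to $0$ at infinity. The radial pair $(f,k)$ solves

$$
Lf=Qk,\qquad -\Delta k=2Qf, \tag{5}
$$

and is smooth by elliptic regularity.

Scaling gives another solution of (5). The equations $-\Delta Q=(U-1)Q$ and $-\Delta(U-1)=Q^2$ are preserved when both $Q$ and $U-1$ are transformed by $a\mapsto\lambda^2a(\lambda\,\cdot)$. Differentiating at $\lambda=1$ shows that

$$
f_0=2Q+rQ',\qquad k_0=2(U-1)+rU'
$$

solve (5). Since $r^2U'=-\int_0^rs^2Q^2\,ds$ is bounded, $k_0\to-2$ at infinity.

As $f_0(0)=2Q(0)>0$, we can choose $c$ with $f(0)=cf_0(0)$. Set

$$
w=\frac{cf_0-f}{Q},\qquad \kappa=k-ck_0 .
$$

Using $L(Qw)=-Q^{-1}\operatorname{div}(Q^2\nabla w)$, we obtain from (5)

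$$
(r^2Q^2w')'=r^2Q^2\kappa,\qquad (r^2\kappa')'=2r^2Q^2w,\qquad w(0)=0 .
$$

Integrating twice gives

$$
w(r)=\int_0^r\!\!\int_0^s\frac{\tau^2Q(\tau)^2}{s^2Q(s)^2}\,\kappa(\tau)\,d\tau\,ds,\qquad
\kappa(r)=\kappa(0)+2\int_0^r\!\!\int_0^s\frac{\tau^2Q(\tau)^2}{s^2}\,w(\tau)\,d\tau\,ds .
$$

So $\kappa=\kappa(0)+\mathcal V\kappa$, where $\mathcal V$ is a Volterra operator with a nonnegative, locally bounded kernel. Its Neumann series converges locally uniformly, and

$$
\kappa=\kappa(0)\sum_{n\ge0}\mathcal V^n1,\qquad\text{with}\quad \sum_{n\ge0}\mathcal V^n1\ge1 .
$$

On the other hand, $f-cf_0\in H^2$ and $LQ=0$, so

$$
\int_{\mathbb R^3}Q^2\kappa=\int_{\mathbb R^3}Q\,L(f-cf_0)=0 .
$$

Hence $\kappa(0)=0$, and $\kappa\equiv0$. Since $\kappa\to2c$ at infinity, $c=0$. Thus $k=0$, and the second equation in (5) gives $f=0$. ∎

## 4. Construction of the branch

It suffices to treat $\mathbf n=(1,0)^T$. Indeed, $SU(2)$ acts transitively on unit spinors, and each $\mathsf g\in SU(2)$ determines a rotation $R$ by $\mathsf g(\sigma\cdot\xi)\mathsf g^{-1}=\sigma\cdot R\xi$. The transformation

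$$
(\phi_1,\phi_2,A^0,\mathbf A)(x)\mapsto(\mathsf g\phi_1,\mathsf g\phi_2,A^0,R\mathbf A)(R^{-1}x)
$$

preserves (1) and all assertions of the theorem, with $\mathbf n$ replaced by $\mathsf g\mathbf n$.

### 4.1. Scaling

For $\phi\in H^2$, define

$$
A^0=qN*|\phi|^2,\qquad \mathbf A=qN*(\phi^*\alpha\phi). \tag{6}
$$

With these potentials, (1) reduces to

$$
E(\omega,\phi):=\big(\alpha\cdot(-i\nabla-q\mathbf A)+m\beta+qA^0-\omega\big)\phi=0 .
$$

For $|\omega|<m$, put

$$
M=m-\omega,\qquad \delta=\frac{m+\omega}{m-\omega}=\frac{\epsilon^2}{M^2},\qquad \nu=\frac{\epsilon^2}{|q|\sqrt M}.
$$

Introduce a pair $\Psi=(u,v)$ of $\mathbb C^2$-valued functions by

$$
\phi(x)=(\Lambda_\omega\Psi)(x):=\nu\Big(-\frac{\epsilon}{M}\,v,\ u\Big)(\epsilon x). \tag{7}
$$

Then $qA^0(x)=M\delta\,V(\epsilon x)$ and $q\mathbf A(x)=-\epsilon\delta\,W(\epsilon x)$, where

$$
V=N*(|u|^2+\delta|v|^2),\qquad W=2N*\operatorname{Re}(u^*\sigma v).
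$$

Let $P=-i\sigma\cdot\nabla$, so that $P^2=-\Delta$. Substitution gives

$$
E(\omega,\Lambda_\omega\Psi)(x)=\nu\epsilon\Big(F_2,\ -\frac{\epsilon}{M}F_1\Big)(\epsilon x), \tag{8}
$$

where $(F_1,F_2)=F(\delta,\Psi):=D\Psi-\mathcal N(\delta,\Psi)$ and

$$
D\Psi=\begin{pmatrix}u+Pv\\ Pu-v\end{pmatrix},\qquad
\mathcal N(\delta,\Psi)=\begin{pmatrix}Vu-\delta(\sigma\cdot W)v\\ \delta Vv-\delta(\sigma\cdot W)u\end{pmatrix}.
$$

Since $D^2=1-\Delta$, the operator $D:H^2\to H^1$ is an isomorphism. By Lemma 1, $F:\mathbb R\times H^2\to H^1$ is a continuous polynomial, hence real analytic. By (2),

$$
F(0,\Psi_0)=0,\qquad \Psi_0:=\big(Q\mathbf n,\ P(Q\mathbf n)\big).
$$

### 4.2. Three reflections

Let $R_j$ change the sign of the $j$-th coordinate of $\mathbb R^3$. Define real-linear isometries of $\mathbb C^2$, each fixing $\mathbf n$, by

$$
K_1z=\sigma_3\bar z,\qquad K_2z=\bar z,\qquad K_3z=\sigma_3z .
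$$

Set $(S_ju)(y)=K_ju(R_jy)$. We work in the closed real subspaces

$$
X^s=\{(u,v)\in H^s:\ S_ju=u,\ S_jv=-v\ \text{ for }j=1,2,3\},\qquad s=1,2.
$$

Since $K_1K_2K_3=I$ and $R_1R_2R_3=-I$, every $(u,v)\in X^s$ has $u$ even and $v$ odd.

**Lemma 4.** *The operator $D:X^2\to X^1$ is an isomorphism, $\Psi_0\in X^2$, and $F$ maps $\mathbb R\times X^2$ into $X^1$.*

*Proof.* From the Pauli matrices one sees that $K_j$ commutes with $i\sigma_j$ and anticommutes with $i\sigma_\ell$ for $\ell\ne j$. The reflection $R_j$ changes the sign of $\partial_j$ only. Therefore $S_jP=-PS_j$. It follows that $\Psi_0\in X^2$, and that $D$ and $D^{-1}$ commute with $(u,v)\mapsto(S_ju,-S_jv)$. This proves the first two claims.

Put $\sigma_0=I$ and consider the real-trilinear maps

$$
T_\ell(a,b,c)=\big(N*\operatorname{Re}(a^*\sigma_\ell b)\big)\,\sigma_\ell c,\qquad 0\le\ell\le3 .
$$

Each $K_j$ preserves $\operatorname{Re}(a^*b)$ and satisfies $K_j\sigma_\ell=\pm\sigma_\ell K_j$. The matrix $\sigma_\ell$ occurs twice in $T_\ell$, so the two signs cancel:

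$$
S_jT_\ell(a,b,c)=T_\ell(S_ja,S_jb,S_jc).
$$

Now

$$
\mathcal N(\delta,\Psi)=\begin{pmatrix}
T_0(u,u,u)+\delta T_0(v,v,u)-2\delta\sum_{\ell=1}^3T_\ell(u,v,v)\\[2pt]
\delta T_0(u,u,v)+\delta^2T_0(v,v,v)-2\delta\sum_{\ell=1}^3T_\ell(u,v,u)
\end{pmatrix}.
$$

Each term in the first row contains $v$ an even number of times, and each term in the second row contains it an odd number of times. Hence $\mathcal N(\delta,\Psi)\in X^1$ for $\Psi\in X^2$. ∎

### 4.3. The implicit function theorem

**Proposition 5.** *There are $\delta_*\in(0,1)$ and a real-analytic curve $(-\delta_*,\delta_*)\ni\delta\mapsto\Psi_\delta\in X^2$, equal to $\Psi_0$ at $\delta=0$, such that $F(\delta,\Psi_\delta)=0$ and $\partial_\Psi F(\delta,\Psi_\delta):X^2\to X^1$ is invertible.*

*Proof.* For $(h,\tilde h)\in X^2$, with $h=(h_1,h_2)^T$,

$$
\partial_\Psi F(0,\Psi_0)\begin{pmatrix}h\\ \tilde h\end{pmatrix}
=D\begin{pmatrix}h\\ \tilde h\end{pmatrix}
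-\begin{pmatrix}Uh+2Q\,\big(N*(Q\operatorname{Re}h_1)\big)\mathbf n\\0\end{pmatrix}.
$$

By Lemmas 1 and 4, this is a compact perturbation of an isomorphism $X^2\to X^1$. By the Fredholm alternative, it is invertible if it is injective.

An element of its kernel satisfies $\tilde h=Ph$, and hence

$$
Lh=2Q\,\big(N*(Q\operatorname{Re}h_1)\big)\mathbf n .
$$

Since $h$ is even, $\operatorname{Re}h_1$ satisfies (3) with $t=2$, and the other three real components of $h$ satisfy (3) with $t=0$. By Proposition 3, $h$ is radial and $\operatorname{Re}h_1=0$.

For radial $h$, the condition $S_2h=h$ says that $h$ is real, and $S_3h=h$ says that $h_2=0$. Thus $h=0$ and $\tilde h=0$.

The analytic implicit function theorem now gives the curve. The derivative stays invertible for small $\delta$ because invertibility is an open condition. ∎

## 5. Proof of the theorem

Set $\omega_*=-m(1-\delta_*)/(1+\delta_*)$, so that $\omega\in(-m,\omega_*)$ corresponds to $\delta\in(0,\delta_*)$. Write $\Psi_\delta=(u_\delta,v_\delta)$. By (8), the spinor $\phi_\omega=\Lambda_\omega\Psi_\delta$ and the potentials (6) solve (1).

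Multiplying the Dirac equation by $\phi^*$ and taking imaginary parts gives $\operatorname{div}(\phi^*\alpha\phi)=0$. Hence $\operatorname{div}\mathbf A=0$.

**Proof of (b).** By (7), the solution has the stated form with

$$
\Phi_1=-\frac{v_\delta}{|q|M^{3/2}},\qquad \Phi_2=\frac{u_\delta}{|q|M^{1/2}},\qquad
M=m+\sqrt{m^2-\epsilon^2},\qquad \delta=\frac{\epsilon^2}{M^2}. \tag{9}
$$

These are $H^2$-valued analytic functions of $\epsilon^2$, including at $\epsilon=0$. They therefore differ by $O(\epsilon^2)$ from their values at $\epsilon=0$, which are

$$
\hat\Phi_2=\varphi_0\mathbf n,\qquad \hat\Phi_1=-\frac1{2m}P\hat\Phi_2=\frac{i}{2m}\sigma\cdot\nabla\hat\Phi_2,
\qquad \varphi_0:=\frac{Q}{|q|\sqrt{2m}} .
$$

Equation (2) is the stated Choquard equation for $\varphi_0$. The other properties of $\varphi_0$ were proved in Section 2 and Proposition 3.

**Proof of (a).** The profiles $\Phi_j$ are analytic by (9), and the rescaled potentials $V,W$ are analytic in $Z$ by Lemma 1. The potentials in the original variable $x$ need one more step, because dilations do not act differentiably on these spaces.

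Let $Y^s=\{(\phi_1,\phi_2):(\phi_2,\phi_1)\in X^s\}$. For fixed $\omega$, identity (8) expresses $E(\omega,\cdot)$ as $F(\delta,\cdot)$ composed with linear isomorphisms $Y^2\to X^2$ and $X^1\to Y^1$. So $E$ maps $(-m,m)\times Y^2$ into $Y^1$, and $\partial_\phi E(\omega,\phi_\omega)$ is invertible by Proposition 5. By Lemma 1, $E$ is a continuous polynomial in $(\omega,\phi)$.

The curve $\omega\mapsto\phi_\omega\in Y^2$ is continuous, since dilations are strongly continuous on $H^2$. Near each $\omega\in(-m,\omega_*)$, it therefore coincides with the locally unique analytic curve given by the implicit function theorem for $E$. By (6) and Lemma 1, $A^0$ and $\mathbf A$ are analytic functions of $\omega=-\sqrt{m^2-\epsilon^2}$ with values in $Z\subset\dot H^1\cap L^\infty$.

**Proof of (c).** Since $D^{-1}=D(1-\Delta)^{-1}$, we have $\Psi_\delta=D\big(G*\mathcal N(\delta,\Psi_\delta)\big)$. As $0<\delta<1$, this gives

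$$
|\Psi_\delta|\le(G+|\nabla G|)*\big((|V|+|W|)\,|\Psi_\delta|\big).
$$

Here $\Psi_\delta\in H^2$ is bounded, $V,W\in C_0$, and $e^{\theta|y|}(G+|\nabla G|)\in L^1$ for every $\theta<1$. Lemma 2 yields $|\phi(x)|\le Ce^{-\theta\epsilon|x|}$.

For the potentials, two uses of the triangle inequality give

$$
\left|\frac1{|x-z|}-\frac1{|x|}\right|\le\frac{|z|}{|x|\,|x-z|}\le\frac1{|x|^2}\left(|z|+\frac{|z|^2}{|x-z|}\right).
$$

If $\rho$ is bounded and decays exponentially, the integral of the last bracket against $|\rho(z)|$ is bounded uniformly in $x$. Hence

$$
(N*\rho)(x)=\frac1{4\pi|x|}\int_{\mathbb R^3}\rho+O(|x|^{-2}).
$$

Taking $\rho=q|\phi|^2$ gives the expansion of $A^0$. The current $\phi^*\alpha\phi=2\operatorname{Re}(\phi_1^*\sigma\phi_2)$ is odd, because $\phi_1$ is odd and $\phi_2$ is even. Its integral vanishes, so $\mathbf A(x)=O(|x|^{-2})$. This completes the proof. ∎
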